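\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\title[The Leading Eigenmode of the Inviscid Limit]{The Leading Eigenmode of the Inviscid Limit for the Dyadic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 34E10, 76F30}
\keywords{dyadic model, inviscid limit, renormalization group, anomalous dissipation, invariant region}

\begin{document}

\begin{abstract}
We consider the inviscid dyadic model with shell ratio $2$, regularized by quadratic dissipation and a cutoff beyond shell $N$. For every non-negative smooth initial datum, the regularized solutions satisfy
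$u^{(N)}=u+c\,(-1/2)^N\Omega+o(2^{-N})$
in each shell and on every finite time interval, including intervals that contain the blow-up time. The mode $\Omega$ does not depend on the regularization, and the constant $c$ is explicit and does not depend on the data. For such data, this proves the eigenmode asymptotics conjectured by Mailybaev in his renormalization group theory of the inviscid limit. We also show that $\Omega$ vanishes on $[0,T]$ exactly when no anomalous dissipation occurs there.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Smooth solutions of the inviscid dyadic model blow up in finite time, and afterwards energy escapes to infinitely high shells. To continue a solution, one adds dissipation at small scales and then moves the dissipation to infinity. Mailybaev \cite{Mailybaev} described this limit as the iteration of a renormalization group (RG) operator. He conjectured that both the limit and its leading correction are universal, and that the correction is an eigenmode with eigenvalue $-1/2$.

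We prove this asymptotic law for non-negative smooth data and compute the only factor in it that depends on the regularization. The difficulty is to show that the arrival of a front at the cutoff, at the blow-up time or at any later time, affects the large scales less than the quasi-stationary cascade does. We do this with an energy estimate whose weights move with the solution.

\subsection{The model and its regularizations}

Let $k_n=2^n$. In the normalization of \cite{Mailybaev}, the inviscid model is
\begin{equation}
  \dot u_n=k_n(u_{n-1}^2-2u_nu_{n+1}),\qquad
  u_n(0)=a_n\quad(n\geq1),\qquad u_0(t)=b(t).
  \label{eq:model}
\end{equation}
The boundary function $b$ is continuous on $[0,\infty)$. Only $b^2$ enters the equations, so we assume $b\geq0$. The datum $a\in\ell^2$ is non-negative, and solutions are understood coordinatewise.

A \emph{closure} is a vector $\gamma=(\gamma_1,\dots,\gamma_J)$ with $J\geq1$, $\gamma_j\geq0$ and $\gamma_J>0$. We put $\gamma_j=0$ for $j\leq0$. The regularized solution $u^{(N)}$ has the same initial and boundary values on shells $0,\dots,N+J$, vanishes on the higher shells, and solves
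\begin{equation}
  \dot u_n=k_n\bigl(u_{n-1}^2-2u_nu_{n+1}-\gamma_{n-N}|u_n|u_n\bigr),
  \qquad 1\leq n\leq N+J.
  \label{eq:regularized}
\end{equation}
The $(N,J)$ models of \cite{Mailybaev} are the case $\gamma=(1,\dots,1)$. One step of the RG operator replaces $N$ by $N+1$.

Put $\mu:=2^{2/3}$. To each closure we attach the number $c_\gamma$ given by
\begin{equation}
  \varrho_J:=0,\qquad
  \varrho_{j-1}:=\frac{2}{\sqrt{\varrho_j+\gamma_j}}\quad(1\leq j\leq J),\qquad
  c_\gamma:=\frac13\log\frac{\mu}{\varrho_0}.
  \label{eq:constant}
\end{equation}

\begin{definition}[Admissible data]
  \label{def:admissible}
  Let $\psi(r):=\frac78(r-\frac12)_+^2$. A non-negative datum $a$ is admissible if $\sup_nk_n^{1/3}a_n<\infty$ and, for some $M>0$, the numbers $x_n=k_na_n$ satisfy
  \begin{align}
    x_{n+1}&\leq\tfrac52(x_n+M),\label{eq:U}\\
    x_{n+2}&\geq(x_n+M)\,\psi\Bigl(\frac{x_{n+1}}{x_n+M}\Bigr)\label{eq:L}
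  \end{align}
  for all $n\geq1$.
\end{definition}

Both conditions become weaker as $M$ increases, and both hold when $x_{n+1}\leq M/2$. Hence every non-negative datum with $\sup_nk_na_n<\infty$ is admissible. In particular, so is every non-negative smooth datum, that is, one decaying faster than all powers of $k_n$. The power laws $a_n=Ak_n^{-s}$ with $A>0$ and $s\geq1/3$ are also admissible.

\subsection{Main results}

Problem \eqref{eq:model} has a unique non-negative solution $u$, and $u^{(N)}\to u$ for every closure (Proposition~\ref{prop:limit}). The first theorem identifies the next term.

\begin{theorem}[Eigenmode asymptotics]
  \label{thm:main}
  Let $a$ be admissible and let $b$ be continuous. There are functions $\Omega_n\in C^1([0,\infty))$, depending only on $a$ and $b$, such that for every closure $\gamma$, every $n\geq1$ and every $T>0$,
  \begin{equation}
    u_n^{(N)}(t)=u_n(t)+c_\gamma\Bigl(-\frac12\Bigr)^N\Omega_n(t)+o(2^{-N})
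    \qquad(N\to\infty)
    \label{eq:main}
  \end{equation}
  uniformly for $0\leq t\leq T$.
\end{theorem}

The second theorem says when the correction is present. The energy dissipated anomalously up to time $T$ is
\[
  D(T):=\frac12\|a\|_{\ell^2}^2+2\int_0^Tb^2u_1\,\dd t-\frac12\|u(T)\|_{\ell^2}^2 .
\]

\begin{theorem}[The eigenmode and anomalous dissipation]
  \label{thm:mode}
  The mode $\Omega$ solves the linearization of \eqref{eq:model} about $u$, with zero initial and boundary values. Moreover:
  \begin{enumerate}
    \item $\Omega$ vanishes identically on $[0,T]$ if and only if $D(T)=0$.
    \item Unless $u\equiv0$, we have $D(T)>0$ for all sufficiently large $T$.
  \end{enumerate}
\end{theorem}

Thus $2^{-N}$ is the exact rate of convergence once dissipation has begun, unless $c_\gamma=0$. The closure $J=1$, $\gamma_1=\mu$ is an example with $c_\gamma=0$.

The conjecture in \cite{Mailybaev} is stated without a precise class of data, and for an unspecified basin of regularizations. We prove it in its asymptotic form \eqref{eq:main}, for all the $(N,J)$ models. Our hypotheses include the smooth datum $a_n=2^{-k_n}$ with $b=2-\cos t$ simulated there. They exclude sign-changing data, and they exclude the rough test datum $a_n=k_n^{-1/4}(2-\sin n)$, for which we obtain only convergence.

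\subsection{Previous work}

The model goes back to Desnyansky and Novikov \cite{DN}; see \cite{Survey} for a survey. Blow-up was proved by Katz and Pavlovi\'c \cite{KP} and by Kiselev and Zlato\v{s} \cite{KZ}. For constant forcing, Cheskidov, Friedlander and Pavlovi\'c \cite{CFP} showed that the Kolmogorov state attracts the non-negative solutions, and Cheskidov and Friedlander \cite{CF} studied the vanishing viscosity limit of the attractor and of the mean dissipation rate. Uniqueness of non-negative solutions is due to Barbato, Flandoli and Morandin \cite{BFM}. Their argument already implies that the limit does not depend on the closure.

The law \eqref{eq:main} was conjectured and tested numerically in \cite[Section~4]{Mailybaev}. That paper also gives an analytical argument for the value $-1/2$, but it does not prove convergence. Oscillations of period two in stationary states, which underlie this value, were discussed by Dombre and Gilson \cite{DG}. We know of no earlier proof of the rate $2^{-N}$, or of the form of the correction, for solutions that pass through blow-up.

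Several of our tools have precedents. Our weights modify the weights $2^{-n}$ of \cite{BFM}. Invariant regions for pairs of neighboring amplitudes were used in \cite{BMR,BM,CZ}; the region \eqref{eq:U}--\eqref{eq:L} involves three shells and controls their ratios. The estimate for shell differences in Section~\ref{sec:apriori} is a counterpart of Zhang's weighted acceleration estimate \cite[Section~3]{Zhang}, with a difference in $n$ in place of the time derivative. Differentiating the product of two neighboring coordinates to gain a cubic term is a device of Cheskidov \cite{Cheskidov}. The proof of Theorem~\ref{thm:mode}(2) uses a linear functional as in Jeong and Li \cite{JL}.

\subsection{Proof strategy}

In the variables $x_n=k_nu_n$, the Kolmogorov state is $x_n=\mu^n$. A closure deforms it into $\mu^n\Phi_{n-N}$, where
\[
  \Phi_j=\exp\bigl(c_\gamma(-2)^j\bigr),\qquad j\leq1 .
\]
We compare the regularized solution with $\Phi_{n-N}x_n(t)$. The residual of this approximation is controlled by $2^{n-N}$ times terms containing the shell differences $x_{n+1}-\mu x_n$. We prove
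\[
  \int_0^T(x_n+x_{n+1})(x_{n+1}-\mu x_n)^2\,\dd t\leq C(4/\eta)^n,\qquad \eta=1.51 .
\]
With the weights of \cite{BFM}, this leads to an error of order about $(2\eta)^{-N/2}$, which is much larger than $2^{-N}$.

To close the gap, we multiply those weights by
\[
  W_n(t)=\min_{1\leq j\leq n}\bigl(3^j(x_j(t)+M)\bigr)^{-1/5}.
\]
Behind a front, these factors decrease geometrically in $n$, and the damping by the next shell absorbs the resulting cross terms. At a front, that damping is absent, but the factors decrease in time, which has the same effect. The remaining danger is a large shell between two nearly empty ones. This is ruled out because \eqref{eq:U}--\eqref{eq:L} persist in time. The improved estimate bounds the error by $C2^{-N}$, and compactness together with a linear uniqueness statement identifies the limit.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} collects the basic identities and constructs the stationary profile. Section~\ref{sec:apriori} proves two estimates for the inviscid solution, and Section~\ref{sec:weights} introduces the moving weights. The error bounds are in Section~\ref{sec:error}. Section~\ref{sec:mode} proves the main theorems and compares $c_\gamma$ with the simulations.

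\section{Preliminaries and Solution Theory}
\label{sec:preliminaries}

Fix $T>0$. The letters $c$ and $C$ denote positive constants that may depend on $a$, $b$, $T$ and $\gamma$, but not on the time or on any shell index or cutoff.

\subsection{Rescaled variables and energy}

Set $x_n:=k_nu_n$, $y_n:=k_nu_n^{(N)}$ and $L:=N+J$. Then $x_0=y_0=b$, $y_{L+1}=0$, and
\begin{align}
  \dot x_n&=4x_{n-1}^2-x_nx_{n+1}, &&n\geq1,\label{eq:x}\\
  \dot y_n&=4y_{n-1}^2-y_ny_{n+1}-\gamma_{n-N}y_n^2, &&1\leq n\leq L.\label{eq:y}
\end{align}
We have dropped the absolute value because, by an integrating factor, a coordinate that is initially non-negative (or positive) remains so. Summation gives
\begin{equation}
  \frac12\frac{\dd}{\dd t}\sum_{n=1}^mu_n^2=2b^2u_1-4^{-m}x_m^2x_{m+1}.
  \label{eq:energy}
\end{equation}
Every non-negative solution therefore satisfies
\begin{equation}
  \|u(t)\|_{\ell^2}\leq\|a\|_{\ell^2}+2\int_0^tb^2\,\dd\tau .
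  \label{eq:energy-bound}
\end{equation}
The same bound holds for $u^{(N)}$, which is consequently global.

\subsection{Differences of solutions}

Let $y$ and $z$ be non-negative, with $y_0=z_0$. Suppose that, for $1\leq n\leq m$ and some constants $g_n\geq0$,
\begin{equation}
  \begin{aligned}
    \dot y_n&=4y_{n-1}^2-y_ny_{n+1}-g_ny_n^2,\\
    \dot z_n&=4z_{n-1}^2-z_nz_{n+1}-g_nz_n^2-F_n .
  \end{aligned}
  \label{eq:pair}
\end{equation}
The difference $\xi:=y-z$ satisfies $\xi_0=0$, $\xi_n\geq-z_n$, and
\begin{equation}
  \dot\xi_n=4(2z_{n-1}+\xi_{n-1})\xi_{n-1}-y_{n+1}\xi_n-z_n\xi_{n+1}-g_n(y_n+z_n)\xi_n+F_n .
  \label{eq:xi}
\end{equation}

\begin{lemma}[Weighted difference identity]
  \label{lem:identity}
  Let $W_n(t)$ be positive Lipschitz functions, and put
  \[
    \omega_n:=\frac{W_{n+1}}{W_n},\qquad Q_m:=\sum_{n=1}^m8^{-n}W_n\xi_n^2 .
  \]
  Then, for almost every $t$,
  \begin{equation}
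    -\frac12\dot Q_m=\sum_{n=1}^m8^{-n}W_n
    \Bigl[\Bigl(g_n(y_n+z_n)-\frac{\dot W_n}{2W_n}\Bigr)\xi_n^2+I_n-F_n\xi_n\Bigr],
    \label{eq:identity}
  \end{equation}
  where $I_m:=y_{m+1}\xi_m^2+z_m\xi_m\xi_{m+1}$ and, for $n<m$,
  \begin{equation}
    I_n:=z_{n+1}\xi_n^2+(1-\omega_n)z_n\xi_n\xi_{n+1}
      +\Bigl(1-\frac{\omega_n}2\Bigr)\xi_n^2\xi_{n+1}.
    \label{eq:I}
  \end{equation}
\end{lemma}

\begin{proof}
  Multiply \eqref{eq:xi} by $8^{-n}W_n\xi_n$ and sum. The first term of equation $n+1$ contributes $8^{-n}W_n\omega_n(z_n+\xi_n/2)\xi_n\xi_{n+1}$. Group it with the second and third terms of equation $n$.
\end{proof}

The uniqueness argument in the next statement is that of \cite{BFM}.

\begin{proposition}[The limiting solution]
  \label{prop:limit}
  For every non-negative $a\in\ell^2$, problem \eqref{eq:model} has a unique non-negative solution $u$. For every closure and every $n$, we have $u_n^{(N)}\to u_n$ uniformly on $[0,T]$. This remains true if the non-negative data of $u^{(N)}$ are only bounded in $\ell^2$ and converge to $a$ coordinatewise.
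\end{proposition}

\begin{proof}
  By \eqref{eq:energy-bound}, each coordinate $u_n^{(N)}$ and its derivative are bounded uniformly in $N$. Every subsequence thus has a further subsequence converging, uniformly in each coordinate, to a non-negative solution. It remains to prove uniqueness. Apply Lemma~\ref{lem:identity} to two solutions $y$ and $z=x$ of \eqref{eq:x}, with $W_n=1$. For $n<m$ we have $I_n=\frac12(y_{n+1}+z_{n+1})\xi_n^2\geq0$. Hence
  $\dot Q_m\leq2\cdot8^{-m}x_m|\xi_m\xi_{m+1}|\leq Cu_m$.
  Since $\int_0^Tu_m\,\dd t\to0$ by \eqref{eq:energy-bound}, we obtain $\xi=0$.
\end{proof}

\subsection{The stationary profile of a closure}

Using \eqref{eq:constant}, define
\[
  \Phi_j:=\exp\bigl(c_\gamma(-2)^j\bigr)\quad(j\leq1),\qquad
  \Phi_{j+1}:=\frac{\varrho_j}{\mu}\Phi_j\quad(0\leq j\leq J).
\]
The two formulas for $\Phi_1$ agree, by the choice of $c_\gamma$. We have $\Phi_{J+1}=0$ and, for all $j\leq J$,
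\begin{equation}
  \Phi_{j-1}^2=\Phi_j\Phi_{j+1}+\frac{\gamma_j}{\mu}\Phi_j^2,\qquad
  c\leq\Phi_j\leq C,\qquad |\Phi_j-1|\leq C2^j .
  \label{eq:profile}
\end{equation}
For $j\leq0$, the identity follows from $2(-2)^{j-1}=(-2)^j+(-2)^{j+1}$. For $1\leq j\leq J$, it follows from $\mu^2/\varrho_{j-1}^2=(\varrho_j+\gamma_j)/\mu$, since $\mu^3=4$.

\section{An Invariant Region and the Shell Differences}
\label{sec:apriori}

From now on $a$ is admissible. Both estimates of this section are first proved for the finite system
\begin{equation}
  \dot x_n=4x_{n-1}^2-x_nx_{n+1},\quad x_n(0)=k_na_n+\frac1L\quad(1\leq n\leq L),\qquad x_{L+1}:=\mu x_L,
  \label{eq:finite}
\end{equation}
with $x_0=b$. It corresponds to the closure $J=1$, $\gamma_1=\mu$. Its solutions are positive and, by Proposition~\ref{prop:limit}, converge to the solution of \eqref{eq:x} as $L\to\infty$.

\subsection{The invariant region}

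\begin{proposition}[Persistence of admissibility]
  \label{prop:region}
  There is $M\geq\max\{1,\sup_{[0,T]}b\}$ such that the solution of \eqref{eq:x} satisfies \eqref{eq:U} and \eqref{eq:L} for all $n\geq0$ and $0\leq t\leq T$.
\end{proposition}

\begin{proof}
  Let $M_0$ be the constant in Definition~\ref{def:admissible}. By the energy bound, we may choose $M\geq M_0+1$ so that $x_0,x_1,x_2\leq M/2$ on $[0,T]$ for all solutions of \eqref{eq:finite} with $L\geq4$. Consider \eqref{eq:U} for $n\leq L$ and \eqref{eq:L} for $n\leq L-2$. These inequalities are always strict for $n\leq1$, and so is \eqref{eq:U} for $n=L$. All of them are strict at $t=0$. Indeed, adding $1/L$ to the data and replacing $M_0$ by $M$ increases $x_n+M$ and does not increase $x_{n+1}-\frac12(x_n+M)$.

  Suppose that one of them, with index $n\geq2$, becomes an equality at a first time. At that time, divide all amplitudes by $x_n+M$ and all derivatives by $(x_n+M)^2$. We may then write
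  \[
    M=\delta,\qquad x_n=1-\delta,\qquad x_{n+1}=r,\qquad x_{n+2}=s,\qquad 0<\delta<1 .
  \]
  By \eqref{eq:U} at $n-1$, we have $x_{n-1}\geq(0.4-1.4\delta)_+$. Thus $4x_{n-1}^2\geq0.64-\beta\delta$, where $\beta:=4.48$ if $\delta\leq1/2$ and $\beta:=1.28$ otherwise. Consequently,
  \begin{equation}
    \dot x_n\geq0.64-r+\delta(r-\beta).
    \label{eq:lower-shell}
  \end{equation}

  If \eqref{eq:U} is an equality, then $r=5/2$ and $s\geq7/2$. The bound on $s$ follows from \eqref{eq:L}, or from $s=\mu r$ if $n=L-1$. Hence
  \[
    \dot x_{n+1}-\tfrac52\dot x_n\leq-0.1-\delta(14.25-4\delta-2.5\beta)<0,
  \]
  which is impossible at a first contact.

  If \eqref{eq:L} is an equality, then $s=\psi(r)>0$, so $\theta:=r-\frac12\in(0,2]$. The derivative of the left side of \eqref{eq:L} minus the right side is
  \[
    \dot x_{n+2}-\tfrac74\theta\,\dot x_{n+1}+\tfrac78\theta(\theta+1)\dot x_n .
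  \]
  We insert \eqref{eq:lower-shell}, $\dot x_{n+1}=4(1-\delta)^2-rs$, and $\dot x_{n+2}\geq4r^2-\frac52s(s+\delta)$. This gives the lower bound
  \[
    f(\theta)+\tfrac78\delta\theta\bigl[8(2-\delta)-2.5\theta+(\theta+1)(\theta+0.5-\beta)\bigr],
  \]
  where
  \[
    f(\theta):=1-2.8775\,\theta+3.2475\,\theta^2-\tfrac7{64}\theta^3-\tfrac{49}{128}\theta^4 .
  \]
  The bracket is at least $\theta^2-5.48\theta+8.02>0$ if $\delta\leq1/2$, and at least $\theta^2-2.28\theta+7.22>0$ otherwise. For $\theta\leq1$ we have $f\geq1-2.88\theta+2.75\theta^2>0$. For $1\leq\theta\leq2$, the inequalities $\theta\leq1+\theta^2/4$ and $\theta^3\leq2\theta^2$ give $f\geq-1.88+2.3\theta^2-0.39\theta^4$. This is concave in $\theta^2$ and positive at both endpoints. The derivative is therefore positive, which is again impossible.

  So the inequalities hold on $[0,T]$, and we let $L\to\infty$.
\end{proof}

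\subsection{The estimate for shell differences}

Fix
\[
  \eta:=1.51,\qquad \alpha:=0.29,
\]
and note that $\eta<\mu=1.587401\ldots$. For a non-negative sequence $v$, write $d_n:=v_{n+1}-v_n$ and
\begin{align*}
  K_n&:=\bigl((\mu-1)v_n+\mu v_{n+1}\bigr)d_n^2-\bigl(\eta v_n-(\mu-\eta)v_{n+1}\bigr)d_nd_{n+1},\\
  P_n&:=\alpha\max\{v_n,-2d_n\}\,d_n^2 .
\end{align*}

\begin{lemma}[A three-shell inequality]
  \label{lem:three}
  There is an absolute constant $c>0$ such that
  $K_n-P_n+\eta P_{n+1}\geq c\,(v_n+v_{n+1})d_n^2$.
\end{lemma}

\begin{proof}
  By homogeneity and continuity, assume $(v_n,v_{n+1},v_{n+2})=(1+A,1,1-E)$, where $A\geq-1$ and $E\leq1$. With $\sigma:=2\eta-\mu\in(1.432,1.433)$, the left side equals
  \begin{multline*}
    \Xi:=\bigl[2\mu-1+(\mu-1)A-\alpha\max\{1+A,2A\}\bigr]A^2\\
    -(\sigma+\eta A)AE+\eta\alpha\max\{1,2E\}E^2 .
  \end{multline*}
  We must show $\Xi\geq c(2+A)A^2$.

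  If $A\leq0$, the bracket is at least $\mu$, and $|\sigma+\eta A|\leq\sigma$. The claim follows from $\sigma^2<2.06<4\mu\eta\alpha$. If $A>0\geq E$, the last two terms are non-negative and the bracket is at least $1.88+0.007A$.

  Now let $A=\tau E$ with $\tau>0$ and $0<E\leq1$. We claim that
  \begin{multline}
    \Xi/E^2\geq0.007E\tau^3+(1.884-1.22E)\tau^2\\
    -(1.433+0.0725E)\tau+0.4379\max\{1,2E\}.
    \label{eq:three}
  \end{multline}
  If $A\geq1$, the terms of $\Xi/E^2$ of degree three and two in $\tau$ are at least $0.007E\tau^3+(2.174-1.51E)\tau^2$, which gives \eqref{eq:three}. If $A\leq1$, they are at least $0.297E\tau^3+(1.884-1.51E)\tau^2$, and we apply $\tau^3\geq\tau^2-\tau/4$ to $0.29E\tau^3$.

  The last three terms of \eqref{eq:three} form a quadratic polynomial in $\tau$ that is affine in $E$ on $[0,\frac12]$ and on $[\frac12,1]$. At $E=0,\frac12,1$ its discriminant is less than $-1$, $-0.07$, $-0.05$, respectively. It is therefore at least $c\tau^2$ for all $E\in[0,1]$. This proves the claim on $\Xi$.
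\end{proof}

\begin{proposition}[Decay of shell differences]
  \label{prop:differences}
  Let $x$ solve \eqref{eq:x}, and set $v_n:=\mu^{1-n}x_n$. Then
  \begin{equation}
    \sum_{n\geq1}\eta^n\int_0^T(v_n+v_{n+1})(v_{n+1}-v_n)^2\,\dd t\leq C .
    \label{eq:differences}
  \end{equation}
  In particular, $h_n:=(x_n+x_{n+1})(x_{n+1}-\mu x_n)^2$ satisfies $\int_0^Th_n\,\dd t\leq C(4/\eta)^n$.
\end{proposition}

\begin{proof}
  For \eqref{eq:finite} we have $\dot v_n=\mu^n(v_{n-1}^2-v_nv_{n+1})$ and $d_L=0$. Subtracting consecutive equations gives, for $1\leq n<L$,
  \[
    \mu^{-n}\dot d_n=(v_{n-1}+v_n)d_{n-1}-\bigl((\mu-1)v_n+\mu v_{n+1}\bigr)d_n-\mu v_{n+1}d_{n+1}.
  \]
  Multiply by $\eta^nd_n$ and sum to obtain
  \[
    \frac12\frac{\dd}{\dd t}\sum_{n=1}^{L-1}\Bigl(\frac\eta\mu\Bigr)^nd_n^2+\sum_{n=1}^{L-1}\eta^nK_n=\eta(v_0+v_1)d_0d_1\leq C .
  \]
  Apply Lemma~\ref{lem:three}. The terms $\eta^n(P_n-\eta P_{n+1})$ add up to $\eta P_1\geq0$, since $P_L=0$. The first sum is bounded at $t=0$, because $v_n(0)$ is bounded and $\eta<\mu$. Integration and Fatou's lemma as $L\to\infty$ give \eqref{eq:differences}.
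\end{proof}

\section{Solution-Dependent Weights}
\label{sec:weights}

In this section $x$ is the solution of \eqref{eq:x}, and $M$ is given by Proposition~\ref{prop:region}. The weights are built from $x$ alone, so no invariant region is needed for the regularized system.

\subsection{The envelope and its growth}

Put $X_n:=x_n+M$. For $n\geq1$ and an exponent $0<\kappa\leq1/5$, define
\begin{equation}
  G_n:=\max_{1\leq j\leq n}3^{j-n}X_j,\qquad W_n:=(3^nG_n)^{-\kappa}.
  \label{eq:weights}
\end{equation}
Then $G_{n+1}=\max\{G_n/3,X_{n+1}\}$. By \eqref{eq:U}, $X_{n+1}\leq\frac52X_n+M\leq\frac72X_n$. Together with \eqref{eq:energy-bound}, this gives
\begin{equation}
  \tfrac13G_n\leq G_{n+1}\leq\tfrac72G_n,\qquad 1\leq G_n\leq C2^n,\qquad
  c\,6^{-\kappa n}\leq W_n\leq1 .
  \label{eq:G}
\end{equation}
In particular, $10.5^{-\kappa}\leq\omega_n\leq1$, and $x_{n-1},\dots,x_{n+2}\leq CG_n$. We call $n$ a \emph{record} at time $t$ if $G_n=X_n$. If $\omega_n<1$, then $n+1$ is a record. Every record $n$ satisfies $X_{n-1}\leq3X_n$. Set
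\[
  B_n:=\begin{cases}4X_{n-1}^2/X_n&\text{if $n$ is a record},\\ G_n/4&\text{otherwise}.\end{cases}
\]
In both cases $B_n\geq G_n/4$.

\begin{lemma}[Growth of the envelope]
  \label{lem:envelope}
  For almost every $t\in[0,T]$,
  \[
    -\frac{\dot W_n}{\kappa W_n}=\frac{\dot G_n}{G_n}\geq B_n-x_{n+1}-26M .
  \]
\end{lemma}

\begin{proof}
  At an interior time where $G_n$ is differentiable, $\dot G_n/G_n=\dot X_j/X_j$ for every $j$ attaining the maximum in \eqref{eq:weights}. Such a $j$ is a record, so
  \[
    \frac{\dot X_j}{X_j}\geq\frac{4(X_{j-1}-M)^2}{X_j}-x_{j+1}\geq B_j-x_{j+1}-24M .
  \]
  If $n$ is a record, take $j=n$. Otherwise $j<n$, so $x_{j+1}\leq X_j/3$ and $X_j\geq G_n$. Also $X_{j-1}\geq\frac25(X_j-M)$, whence $B_j\geq\frac{16}{25}X_j-2M$. The claim follows from $\frac{16}{25}-\frac13>\frac14$.
\end{proof}

\subsection{An inequality for two neighboring errors}

The cross term in \eqref{eq:I} has an unfavorable sign only when $\xi_n$ and $\xi_{n+1}$ have opposite signs, and the cubic term only when $\xi_{n+1}<0$. We therefore share the damping of a shell between its two neighbors according to the sign of the error. Let
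\[
  \pi(\xi):=\tfrac1{20}\xi^2\quad(\xi\geq0),\qquad \pi(\xi):=\tfrac25\xi^2\quad(\xi<0).
\]

\begin{lemma}[Two-shell inequality]
  \label{lem:two}
  There is $c_0\in(0,\frac1{10})$ with the following property. Let $p,q>0$ and $s,B\geq0$. Suppose that either $\omega=1$, or
  \[
    \tfrac23\leq\omega<1,\qquad q/p\geq\tfrac13\omega^{-5},\qquad s\geq p\,\psi(q/p),\qquad B\geq4p^2/q .
  \]
  Then, for all $\xi\geq-p$ and $\zeta\geq-q$,
  \begin{equation}
    q\Bigl(\frac9{10}\xi^2-\pi(\xi)\Bigr)+(1-\omega)p\xi\zeta+\Bigl(1-\frac\omega2\Bigr)\xi^2\zeta
    +\frac\omega8\Bigl[\Bigl(\frac1{10}-c_0\Bigr)B\zeta^2+s\pi(\zeta)\Bigr]\geq0 .
    \label{eq:two}
  \end{equation}
  If the cubic term is omitted, \eqref{eq:two} holds for all real $\xi$ and $\zeta$.
\end{lemma}

\begin{proof}
  If $\xi,\zeta\geq0$, every term is non-negative. If $\xi,\zeta<0$, then $p|\xi|\geq\xi^2$. The second and third terms thus add up to at least $-\frac\omega2\xi^2|\zeta|\geq-\frac12q\xi^2$, and the first term is $\frac12q\xi^2$.

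  If $\xi\geq0>\zeta$, the first and third terms add up to at least $(\frac\omega2-\frac3{20})q\xi^2$. If $\xi<0\leq\zeta$, they add up to at least $\frac12q\xi^2$. This settles the case $\omega=1$. For $\omega<1$, put
  \[
    \phi(\omega):=\tfrac14r\psi(r)=\tfrac7{32}\,r\,(r-\tfrac12)_+^2,\qquad r=\tfrac13\omega^{-5}.
  \]
  The hypotheses give $s\geq(4p^2/q)\phi(\omega)$. Taking discriminants in the two mixed-sign cases, we see that a suitable $c_0$ exists provided that, on the compact interval $[\frac23,1]$,
  \begin{equation}
    f_1:=\frac{(1-\omega)^2}{\omega(\omega-0.3)}<0.1+0.4\,\phi,\qquad
    f_2:=\frac{(1-\omega)^2}{\omega}<0.1+0.05\,\phi .
    \label{eq:scalar}
  \end{equation}

  The functions $f_1$ and $f_2$ are products of non-negative decreasing convex functions, so they are decreasing and convex. Since $f_1(0.8)=0.1$ and $f_2(0.73)<0.1$, only $\omega\leq0.8$ and $\omega\leq0.73$, respectively, need attention. The function $\phi$ is convex, being a convex non-decreasing function of a convex function. Its tangents at $\omega=0.77$, $0.74$ and $0.70$, rounded downwards, are the three minorants in the table. By convexity, it suffices to check \eqref{eq:scalar} at the endpoints of each interval, with $\phi$ replaced by the minorant.
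  \[
    \begin{array}{c|c|c|c|c}
      &\text{interval}&\text{minorant of }\phi&\text{left side at most}&\text{right side at least}\\ \hline
      f_1&[0.75,\,0.8]&3.29-4.09\,\omega&0.186,\ 0.100&0.189,\ 0.107\\
      f_1&[2/3,\,0.75]&6.92-8.92\,\omega&0.455,\ 0.186&0.489,\ 0.192\\
      f_2&[2/3,\,0.73]&18.4-25.1\,\omega&0.167,\ 0.100&0.183,\ 0.103
    \end{array}
  \]
  This proves \eqref{eq:two}. Without the cubic term, the cases of equal signs are immediate, and the bounds used in the mixed cases hold without restrictions on $\xi$ and $\zeta$.
\end{proof}

\subsection{The weighted stability estimate}

The linearization of \eqref{eq:x} about $x$ is
\[
  (\mathcal L\xi)_n:=8x_{n-1}\xi_{n-1}-x_{n+1}\xi_n-x_n\xi_{n+1},\qquad \xi_0:=0 .
\]

\begin{proposition}[Stability with moving weights]
  \label{prop:stability}
  Let $\kappa=1/5$. There is $\varepsilon_0>0$ such that the following holds. If $y$ and $z$ are as in \eqref{eq:pair} and $|z_n-x_n|\leq\varepsilon_0x_n$ for $1\leq n\leq m$, then, almost everywhere on $[0,T]$,
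  \begin{multline}
    \dot Q_m+c\sum_{n=1}^m8^{-n}W_nG_n\xi_n^2\\
    \leq CQ_m+C\sum_{n=1}^m8^{-n}W_n\frac{F_n^2}{G_n}+C8^{-m}W_mG_m(\xi_m^2+\xi_{m+1}^2).
    \label{eq:stability}
  \end{multline}
  The same inequality, with $F=0$, holds for every solution of $\dot\xi=\mathcal L\xi$ and every $m$.
\end{proposition}

\begin{proof}
  Insert Lemma~\ref{lem:envelope} into \eqref{eq:identity} and discard the non-negative terms containing $g_n$, $B_1$ and $y_{m+1}$. With $\mathcal T:=8^{-m}W_mG_m(\xi_m^2+\xi_{m+1}^2)$, we obtain
  \begin{equation}
    -\frac12\dot Q_m\geq\sum_{n=1}^{m-1}8^{-n}W_n\mathcal B_n-\sum_{n=1}^m8^{-n}W_nF_n\xi_n-CQ_m-C\mathcal T,
    \label{eq:bonds}
  \end{equation}
  where $\mathcal B_n:=I_n-\frac1{10}x_{n+1}\xi_n^2+\frac{\omega_n}{80}B_{n+1}\xi_{n+1}^2$. We claim that
  \begin{multline}
    \mathcal B_n\geq x_{n+1}\pi(\xi_n)-\frac{\omega_n}8x_{n+2}\pi(\xi_{n+1})+cG_{n+1}\xi_{n+1}^2\\
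    -C(1+\varepsilon_0G_n)(\xi_n^2+\xi_{n+1}^2),
    \label{eq:bond}
  \end{multline}
  with constants independent of $\varepsilon_0\in(0,1]$.

  If $\omega_n<1$ and $X_n\leq100M$, then $G_n\leq3X_{n+1}\leq C$. All coefficients are then bounded, and the cubic term is at least $-z_{n+1}\xi_n^2$. So \eqref{eq:bond} is immediate.

  Otherwise apply Lemma~\ref{lem:two} with $\omega=\omega_n$, $(\xi,\zeta)=(\xi_n,\xi_{n+1})$, and
  \[
    (p,q,s,B):=(1+\varepsilon_0)\,(X_n,\;X_{n+1},\;x_{n+2}+4M,\;B_{n+1}).
  \]
  We check its hypotheses. First, $\xi_n\geq-z_n\geq-p$ and $\xi_{n+1}\geq-q$. If $\omega_n<1$, then $n+1$ is a record, so $B=4p^2/q$. Since $X_n>100M$, we have $q/p\leq2.51$, and
  \[
    \omega_n^{-5}=3X_{n+1}/G_n\leq3q/p<(3/2)^5 .
  \]
  Finally, $s\geq p\psi(q/p)$ follows from \eqref{eq:L}, because $\psi'\leq4$ on $[0,2.51]$. Each of $p,q,s,B$ differs from the coefficients it replaces in \eqref{eq:bond} by at most $C(1+\varepsilon_0G_n)$. Since $B_{n+1}\geq G_{n+1}/4$, inequality \eqref{eq:two} gives \eqref{eq:bond}.

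  Multiply \eqref{eq:bond} by $8^{-n}W_n$ and sum over $n<m$. The terms containing $\pi$ telescope, and their sum is at least $-C\mathcal T$. For small $\varepsilon_0$, the terms with the factor $\varepsilon_0G_n$ are absorbed, by \eqref{eq:G}. The first shell needs no dissipation, since $G_1\leq C$. Young's inequality for $F_n\xi_n$ in \eqref{eq:bonds} now gives \eqref{eq:stability}.

  For the linear equation, \eqref{eq:identity} holds with $y=z=x$ in the coefficients and with no cubic terms. The proof is the same, using the last assertion of Lemma~\ref{lem:two}.
\end{proof}

\section{Error Estimates for the Regularized Model}
\label{sec:error}

Fix a closure, let $N$ be large, and let $y$ solve \eqref{eq:y}. The profile $\Phi$ is not close to $1$ near the cutoff, so Proposition~\ref{prop:stability} does not apply there. We first prove a weaker bound on all shells. It is then used to control the last term of \eqref{eq:stability}.

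\subsection{The approximate solution}

Set
\[
  z_0:=b,\qquad z_n:=\Phi_{n-N}x_n\quad(1\leq n\leq L+1),\qquad \xi:=y-z .
\]
Thus $\xi_{L+1}=0$. Define $F_n$ by \eqref{eq:pair}, with $g_n=\gamma_{n-N}$. Admissibility and \eqref{eq:profile} give
\begin{equation}
  |\xi_n(0)|\leq C2^{n-N}x_n(0),\qquad x_n(0)\leq C\mu^n .
  \label{eq:initial}
\end{equation}

\begin{lemma}[The residual]
  \label{lem:residual}
  For $1\leq n\leq L$, the function $H_n:=4^{N-n}F_n^2/G_n$ satisfies
  \[
    H_n\leq CG_n^3,\qquad \int_0^TH_n\,\dd t\leq C(4/\eta)^n .
  \]
\end{lemma}

\begin{proof}
  Put $j=n-N$ and $e_n:=x_{n+1}-\mu x_n$. For $n\geq2$, the identity in \eqref{eq:profile} gives
  \[
    F_n=(\Phi_{j-1}^2-\Phi_j)\dot x_n+\frac{\gamma_j}{\mu}\Phi_j^2x_ne_n,\qquad
    \dot x_n=-\mu(x_n+\mu x_{n-1})e_{n-1}-x_ne_n .
  \]
  Hence $|F_n|\leq C2^{n-N}\bigl((x_{n-1}+x_n)|e_{n-1}|+x_n|e_n|\bigr)$, and so $H_n\leq C(h_{n-1}+h_n)$. Both claims follow from \eqref{eq:G} and Proposition~\ref{prop:differences}. For $n=1$, there is the additional term $4(1-\Phi_{-N}^2)b^2$, and $|F_1|\leq C2^{-N}$.
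\end{proof}

\subsection{A first estimate on all shells}

\begin{proposition}[Preliminary error bound]
  \label{prop:first}
  For every $\varepsilon>0$,
  \begin{equation}
    \int_0^T\sum_{n=1}^L8^{-n}\bigl(G_n\xi_n^2+|\xi_n|^3\bigr)\,\dd t\leq C_\varepsilon\,e^{\varepsilon N}(2\eta)^{-N}.
    \label{eq:first}
  \end{equation}
\end{proposition}

\begin{proof}
  Use \eqref{eq:identity} with $m=L$ and the weights \eqref{eq:weights}, where $\kappa$ is small. Note that $I_L=0$. For $n<L$, the first and third terms of \eqref{eq:I} add up to
  \[
    \Bigl(\frac{\omega_n}2z_{n+1}+\Bigl(1-\frac{\omega_n}2\Bigr)y_{n+1}\Bigr)\xi_n^2\geq c_1(x_{n+1}+|\xi_{n+1}|)\xi_n^2,
  \]
  with $c_1>0$ independent of $\kappa$. At the last shell, \eqref{eq:U} gives $\gamma_J(y_L+z_L)\geq c_1(x_{L+1}+|\xi_L|)-C$, after decreasing $c_1$. By Lemma~\ref{lem:envelope}, the derivative of the weight contributes at least $(\frac\kappa8G_n-\frac\kappa2x_{n+1}-C)\xi_n^2$.

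  We have $1-\omega_n\leq3\kappa$. If $\omega_n<1$, then $z_n\leq CX_{n+1}=CG_{n+1}$. Therefore
  \[
    (1-\omega_n)z_n|\xi_n\xi_{n+1}|\leq C\kappa^{1/2}\bigl(X_{n+1}\xi_n^2+\kappa G_{n+1}\xi_{n+1}^2\bigr).
  \]
  For all sufficiently small $\kappa$, these terms and $\frac\kappa2x_{n+1}\xi_n^2$ are absorbed. With constants now depending on $\kappa$, we find
  \begin{multline*}
    \dot Q_L+c\sum_{n=1}^L8^{-n}W_n(G_n+|\xi_{n+1}|)\xi_n^2+c\,8^{-L}W_L|\xi_L|^3\\
    \leq CQ_L+C\sum_{n=1}^L8^{-n}\frac{F_n^2}{G_n}.
  \end{multline*}
  By Lemma~\ref{lem:residual}, the integral of the last sum is at most $C4^{-N}\sum_{n\leq L}(2/\eta)^n\leq C(2\eta)^{-N}$. By \eqref{eq:initial}, $Q_L(0)\leq C(2\mu)^{-N}\leq C(2\eta)^{-N}$. Choose $\kappa$ with $6^\kappa\leq e^\varepsilon$, and put $\Delta:=e^{\varepsilon N}(2\eta)^{-N}$. Gronwall's inequality and \eqref{eq:G} give
  \begin{multline}
    \sup_{t\leq T}\sum_{n=1}^L8^{-n}\xi_n^2+\int_0^T8^{-L}|\xi_L|^3\,\dd t\\
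    +\int_0^T\sum_{n=1}^L8^{-n}\Bigl((G_n+|\xi_{n+1}|)\xi_n^2+\frac{F_n^2}{G_n}\Bigr)\dd t\leq C\Delta .
    \label{eq:first-quadratic}
  \end{multline}

  It remains to bound $|\xi_n|^3$ for $n<L$. Write \eqref{eq:xi} as
  $\dot\xi_n=4\xi_{n-1}^2-\xi_n\xi_{n+1}-g_n\xi_n^2+R_n$, where
  $|R_n|\leq CG_n(|\xi_{n-1}|+|\xi_n|+|\xi_{n+1}|)+|F_n|$. Then
  \begin{multline*}
    \frac{\dd}{\dd t}(\xi_n\xi_{n+1})=4\xi_n^3+4\xi_{n-1}^2\xi_{n+1}-\xi_n\xi_{n+1}\bigl(\xi_{n+2}+(1+g_{n+1})\xi_{n+1}+g_n\xi_n\bigr)\\
    +\xi_nR_{n+1}+\xi_{n+1}R_n .
  \end{multline*}
  Since $\xi_n\geq-CG_n$, we have $\xi_n^3\geq|\xi_n|^3-CG_n\xi_n^2$ and $\xi_{n-1}^2\xi_{n+1}\geq-CG_n\xi_{n-1}^2$. For any $\delta>0$, Young's inequality bounds the modulus of the third term by
  $\delta(|\xi_{n+1}|^3+|\xi_{n+2}|^3)+C_\delta\,\xi_n^2|\xi_{n+1}|$.
  Multiply by $8^{-n}$, sum over $n<L$, and integrate. By \eqref{eq:first-quadratic},
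  \[
    \int_0^T\sum_{n=1}^{L}8^{-n}|\xi_n|^3\,\dd t\leq C\delta\int_0^T\sum_{n=1}^L8^{-n}|\xi_n|^3\,\dd t+C_\delta\Delta .
  \]
  A small $\delta$ gives \eqref{eq:first}.
\end{proof}

\subsection{The sharp estimate}

For the rest of the paper, $\kappa=1/5$. The constants chosen in Sections~\ref{sec:apriori} and~\ref{sec:weights} enter through the number
\[
  \Gamma:=\frac12\,3^{-1/5}\Bigl(\frac4\eta\Bigr)^{14/15}.
\]
Since $\eta^{14}>320$, we have $\Gamma^{15}=8192/(27\eta^{14})<1$.

\begin{proposition}[Sharp error bound]
  \label{prop:sharp}
  There is an integer $K$ such that, for all large $N$ and $m=N-K$,
  \[
    \sup_{t\leq T}\sum_{n=1}^m8^{-n}W_n\xi_n^2+\int_0^T\sum_{n=1}^m8^{-n}W_nG_n\xi_n^2\,\dd t\leq C4^{-N}.
  \]
\end{proposition}

\begin{proof}
  Choose $K\geq1$ such that $|\Phi_j-1|\leq\varepsilon_0$ for $j\leq-K$. Then \eqref{eq:stability} holds. By Gronwall's inequality, it suffices to bound $Q_m(0)$ and the integrals of its last two terms by $C4^{-N}$.

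  For the initial value, \eqref{eq:initial} and $G_n\geq x_n$ give
  \[
    Q_m(0)\leq C4^{-N}\sum_n2^{-n}3^{-n/5}\mu^{9n/5}=C4^{-N}\sum_n(2/3)^{n/5}.
  \]
  For the residual, Lemma~\ref{lem:residual} gives $G_n^{-1/5}H_n\leq CH_n^{14/15}$. By H\"older's inequality in time,
  \[
    \int_0^T\sum_{n=1}^m8^{-n}W_n\frac{F_n^2}{G_n}\,\dd t
    \leq C4^{-N}\sum_n2^{-n}3^{-n/5}\Bigl(\int_0^TH_n\,\dd t\Bigr)^{14/15}
    \leq C4^{-N}\sum_n\Gamma^n .
  \]
  For the boundary term, let $n\in\{m,m+1\}$ and write
  \[
    G_n^{4/5}\xi_n^2=(G_n\xi_n^2)^{4/5}(|\xi_n|^3)^{2/15}\leq(G_n\xi_n^2+|\xi_n|^3)^{14/15}.
  \]
  Proposition~\ref{prop:first} and H\"older's inequality yield
  \[
    \int_0^T8^{-m}W_mG_m\xi_n^2\,\dd t
    \leq C_\varepsilon8^{-N}3^{-N/5}\bigl(e^{\varepsilon N}(4/\eta)^N\bigr)^{14/15}
    \leq C_\varepsilon4^{-N}(e^\varepsilon\Gamma)^N .
  \]
  We choose $\varepsilon$ with $e^\varepsilon\Gamma<1$.
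\end{proof}

\section{The Universal Eigenmode}
\label{sec:mode}

\subsection{Identification of the limit}

Let $\widehat x_n:=(-2)^nx_n$. Let $\mathcal V$ be the linear space of sequences of continuous functions $\rho$ on $[0,T]$ such that
\[
  \int_0^T\sum_{n\geq1}8^{-n}W_nG_n\rho_n^2\,\dd t<\infty .
\]
Neither $\widehat x$ nor $\mathcal V$ depends on the closure. For $\lambda\in\mathbb R$, consider the problem
\begin{equation}
  \dot Z=\mathcal LZ,\qquad Z(0)=0,\qquad Z-\lambda\widehat x\in\mathcal V .
  \label{eq:linear}
\end{equation}
The last requirement is a boundary condition at $n=\infty$.

\begin{lemma}[Linear uniqueness]
  \label{lem:unique}
  For each $\lambda$, problem \eqref{eq:linear} has at most one solution.
\end{lemma}

\begin{proof}
  The difference of two solutions lies in $\mathcal V$, vanishes initially, and satisfies \eqref{eq:stability} with $F=0$. By the definition of $\mathcal V$, the integral of the boundary term tends to zero as $m\to\infty$. Gronwall's inequality shows that the difference vanishes.
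\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix a closure and write
  \[
    Z_n^{(N)}:=(-2)^N(y_n-x_n)=(-2)^N(\Phi_{n-N}-1)x_n+(-2)^N\xi_n .
  \]
  For fixed $n$, the first term on the right converges uniformly to $c_\gamma\widehat x_n$. The second is uniformly bounded, by Proposition~\ref{prop:sharp} and \eqref{eq:G}. Subtracting \eqref{eq:x} from \eqref{eq:y}, we then see that, for fixed $n$,
  \[
    \dot Z_n^{(N)}=(\mathcal LZ^{(N)})_n+O(2^{-N}),\qquad Z_n^{(N)}(0)=0 .
  \]
  Every subsequence therefore has a further subsequence converging, uniformly in each coordinate, to a solution of $\dot Z=\mathcal LZ$ with $Z(0)=0$. Proposition~\ref{prop:sharp} and Fatou's lemma give $Z-c_\gamma\widehat x\in\mathcal V$. So $Z$ solves \eqref{eq:linear} with $\lambda=c_\gamma$, and by Lemma~\ref{lem:unique} the whole sequence converges.

  The closure $\gamma=(1)$ has $c_\gamma=-\frac19\log2\neq0$. Dividing its limit by $c_\gamma$ produces a solution $Z^*$ of \eqref{eq:linear} with $\lambda=1$. By uniqueness, the limit for an arbitrary closure is $c_\gamma Z^*$. Put $\Omega_n:=Z_n^*/k_n$. As a limit of functions that do not depend on $T$, it is consistently defined on $[0,\infty)$. This proves \eqref{eq:main}.
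\end{proof}

\subsection{The eigenmode and the energy flux}

\begin{proof}[Proof of Theorem~\ref{thm:mode}]
  The linearized equation and its data are part of \eqref{eq:linear}. By Lemma~\ref{lem:unique}, $\Omega$ vanishes on $[0,T]$ if and only if $\widehat x\in\mathcal V$.

  Since $|v_{n+1}-v_n|\leq v_n+v_{n+1}$, estimate \eqref{eq:differences} shows that $v_n$ converges in $L^3(0,T)$ to some $V\geq0$, with
  $\|v_n-V\|_{L^3}\leq C\eta^{-n/3}$.
  Integrating \eqref{eq:energy} and letting $m\to\infty$, we obtain
  \[
    D(T)=\mu^{-2}\int_0^TV^3\,\dd t .
  \]
  If $D(T)>0$, then $\int_0^Tx_n^3\,\dd t\geq c4^n$ for large $n$. By \eqref{eq:G},
  \[
    \int_0^T8^{-n}W_nG_n\widehat x_n^2\,\dd t\geq c\,2^n6^{-n/5}\longrightarrow\infty,
  \]
  so $\widehat x\notin\mathcal V$. If $D(T)=0$, then $V=0$, and
  \begin{equation}
    \int_0^Tx_n^3\,\dd t\leq C(4/\eta)^n .
    \label{eq:no-flux}
  \end{equation}
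  The same bound holds for $G_n^3\leq\sum_{j\leq n}27^{j-n}X_j^3$. H\"older's inequality gives
  \[
    \int_0^T8^{-n}W_nG_n\widehat x_n^2\,\dd t\leq2^{-n}3^{-n/5}\int_0^TG_n^{14/5}\,\dd t\leq C\Gamma^n,
  \]
  so $\widehat x\in\mathcal V$. This proves (1).

  The function $D$ is non-decreasing. Suppose that it vanishes for all $T$, and put $Y:=\sum_{n\geq1}(4/9)^nx_n$. By \eqref{eq:energy-bound}, $Y$ is continuous on $[0,\infty)$. By \eqref{eq:no-flux} and $(4/\eta)^{2/3}<2$, the series $S:=\sum_{n\geq1}(4/9)^nx_n^2$ is locally integrable. We may therefore sum the integrated equations \eqref{eq:x}. The Cauchy--Schwarz inequality gives, for $t_0\leq t$,
  \[
    Y(t)-Y(t_0)\geq\Bigl(\frac{16}9-\frac32\Bigr)\int_{t_0}^tS\,\dd\tau\geq\frac5{18}\int_{t_0}^tY^2\,\dd\tau .
  \]
  If $Y(t_0)>0$, this forces $Y$ to become infinite in finite time. Hence $Y\equiv0$ and $u\equiv0$, which proves (2).
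\end{proof}

\begin{remark}
  If $a_1>0$, then every $x_n$ is positive for $t>0$. The equation $\dot Z=\mathcal LZ$ then determines $Z_{n+1}$ from $Z_{n-1}$ and $Z_n$. So $D(T)>0$ implies that already $\Omega_1$ does not vanish identically on $[0,T]$.
\end{remark}

\subsection{Comparison with the simulations}

Write $c_J$ for the constant of the closure $(1,\dots,1)$ of length $J$. Formula \eqref{eq:constant} gives
\[
  \frac{c_2}{c_1}=1-\frac32\log_23=-1.377\ldots,\qquad
  \frac{c_3}{c_1}=1-\frac32\log_2\Bigl(1+\frac2{\sqrt3}\Bigr)=-0.661\ldots
\]
The fitted values reported in \cite[Section~4]{Mailybaev} are $-1.38$ and $0.66$. The first agrees with our formula. The second agrees in modulus but is printed there with the opposite sign. The observation in \cite{Mailybaev} that the eigenmode vanishes before blow-up is explained by Theorem~\ref{thm:mode}(1).

\end{document}
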